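\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\MSbar}{\ensuremath{\overline{\mathrm{MS}}}}
\newcommand{\mom}[1]{\left[\!\!\left[#1\right]\!\!\right]}
\newcommand{\Ct}{\tilde{\mathcal C}}
\newcommand{\ep}{\epsilon}

\begin{document}

\begin{center}
{\Large\sc High-energy resummation of the gluon fusion channel\\ in prompt photon production}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The high-energy logarithms of direct photon production have so far been resummed only in channels with an incoming quark. We obtain the leading logarithms of the gluon-gluon channel, $\alpha\alpha_s^2(\alpha_s/N)^k$, to all orders, with full colour dependence and in the \MSbar{} scheme. In the hadronic cross-section they are of the same order as the known terms whenever the quark comes from the radiatively generated sea. The result consists of convergent integrals of compact off-shell amplitudes and of collinear counterterms which we integrate analytically. We derive the corresponding series for quark fragmentation and show that the sum of the two components is independent of the fragmentation scale. The high-energy limit of $gg\to q+X$ at NLO, and its consequences for the direct component at NNLO, are given in closed form.
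\end{abstract}

\section{Introduction}

When the collision energy is much larger than the hard scale, perturbative coefficients grow with powers of $\log x$. In Mellin space these logarithms are poles at $N=0$, and the leading ones can be summed by $k_t$-factorization~\cite{CCH,CH}.

Prompt photon production is known at NLO~\cite{GV} and NNLO~\cite{NNLO}. Its leading high-energy logarithms (LL$x$) were found by Diana~\cite{Diana}, who computed the off-shell process $qg^*\to q\gamma$ and subtracted its final-state collinear pole in the \MSbar{} scheme. That result was matched to NLO in ref.~\cite{DRB}. Both papers treat the direct component in channels with an incoming quark. They leave out fragmentation, and they leave out the channel with two incoming gluons.

The gluon-gluon coefficient function has one more power of $\alpha_s$ than the quark-gluon one. At small $x$, however, the sea quark density has one more power of $\alpha_s$ than the gluon density, so the two channels contribute at the same order. Moreover, a change of scheme for the quark density moves terms from one channel to the other. The situation is that of $F_2$~\cite{CH} and of the Drell-Yan process~\cite{MB}, where the gluon-initiated term is part of the first non-trivial prediction.

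The tree amplitude $g^*g^*\to q\bar q\gamma$ was computed by Baranov, Lipatov and Zotov~\cite{BLZ}, and in the colour glass condensate by Beni\'c \emph{et al.}~\cite{Benic}. The former regulate it with a cut on the quark-photon mass, while the latter keep the quark massive. Neither extracts a coefficient function. The LL$x$ spectra of outgoing partons, which enter the fragmentation component, follow from the vertex $g^*g^*\to g$~\cite{GLR} and were studied in ref.~\cite{ZM}. We use them but do not claim them as new.

In this paper we resum the gluon-gluon channel of the direct component and of quark fragmentation. To our knowledge neither has been done before. The calculation involves two gluon ladders, a quark collinear singularity on each incoming leg, and a double pole in the final state, which arises because two off-shell gluons can fuse into one gluon that splits into $q\bar q\gamma$. The all-order result is eq.~(\ref{main}) with eqs.~(\ref{hq}) and (\ref{hgam}). It contains finite integrals of explicit functions, which for two ladders we have not evaluated, either analytically or numerically.

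\section{Prompt photon production}

\subsection{Collinear factorization}

Let $q_T$ be the transverse momentum of the observed particle $c=\gamma,q,\bar q,g$. As in ref.~\cite{Diana} we define
\begin{equation}
\mathcal C^c_{ab}(x)=q_T^3\frac{d\hat\sigma_{ab\to c}}{dq_T},\qquad
\Ct^c_{ab}(N)=\int_0^1dx\,x^{N-1}\mathcal C^c_{ab}(x),\qquad x=\frac{4q_T^2}{\hat s}.
\end{equation}
The moments of the hadronic cross-section with respect to $4q_T^2/S$ are
\begin{equation}\label{fact}
\sigma(N)=\sum_{a,b}F_aF_b\Big[\Ct^\gamma_{ab}(N;q_T)+\sum_{c\neq\gamma}\int_0^1dz\,z^{2+2N}d_c(z)\,\Ct^c_{ab}(N;q_T/z)\Big],
\end{equation}
where $F_a=\int_0^1dx\,x^Nf_a(x)$ and $d_c$ is the photon fragmentation function. The two factorization scales enter through
\begin{equation}
\tau=q_T^2/\mu_F^2,\qquad L_f=\log(q_T^2/\mu_f^2).
\end{equation}
We shall need final-state moments of non-integer order $n$,
\begin{equation}
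\mom{f}=\int_0^1dx\,x^nf(x),\qquad D_c=\mom{d_c},\qquad P_0=\mom{P},\qquad \Pi_0=\mom{\Pi},
\end{equation}
with $P(x)=(1+(1-x)^2)/x$ and $\Pi(x)=x^2+(1-x)^2$. The couplings appear in the combinations
\begin{equation}
\bar\alpha_s=\frac{\alpha_sN_c}{\pi},\qquad\lambda_s=\frac{\alpha_sT_R}{2\pi},\qquad
\lambda_\gamma=\frac{\alpha}{2\pi}\sum_{\rm flavours}e_q^2,\qquad \sigma_0=\frac{2\pi^2\alpha_s}{C_F}.
\end{equation}
The running of $\alpha_s$ does not affect the series considered here.

\subsection{Known coefficient functions and the missing series}

The BFKL anomalous dimension $M=\bar\alpha_s/N+2\zeta_3(\bar\alpha_s/N)^4+\dots$ solves $\bar\alpha_s\chi(M)=N$, where
\begin{equation}\label{chi}
\chi(M)=\int\frac{d^2k}{\pi}\,\frac{|k|^{2M-2}-\theta(1-|1-k|)}{|1-k|^2}=2\psi(1)-\psi(M)-\psi(1-M).
\end{equation}
With the \MSbar{} normalization factor $R(M)=1+\frac83\zeta_3M^3+\dots$ of ref.~\cite{CH}, the result of ref.~\cite{Diana} can be written as
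\begin{equation}\label{diana}
\Ct^\gamma_{qg}=\frac{2\pi\alpha\alpha_se_q^2}{N_c}\,MR\,\tau^M\mom{P(x)\big(\chi(M)+L_f\big)+x}_{n=2-2M}.
\end{equation}
We have restored the scale dependence. The rational factor in ref.~\cite{Diana} is, up to its sign, $2P_0=(7-7M+2M^2)/[(1-M)(2-M)(3-2M)]$. For an observed quark, the process $qg^*\to q$ gives
\begin{equation}\label{qqg}
\Ct^q_{qg}=\frac{4\pi^2\alpha_s}{N_c}\,MR\,\tau^M .
\end{equation}

The processes $gg\to q\bar q\gamma$ and $gg\to q\bar q$ have no $t$-channel gluon, so they are regular at $N=0$. Their leading corrections form the series
\begin{equation}\label{towers}
\Ct^\gamma_{gg}=\alpha\alpha_s^2\sum_{k\ge0}c^\gamma_k\Big(\frac{\alpha_s}{N}\Big)^k,\qquad
\Ct^q_{gg}=\alpha_s^2\sum_{k\ge0}c^q_k\Big(\frac{\alpha_s}{N}\Big)^k,
\end{equation}
which we now determine. They are of the same logarithmic order as the anomalous dimension of a single quark~\cite{CH},
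\begin{equation}\label{gqg}
\gamma_{qg}=\frac23\lambda_s\Big[1+\frac53\frac{\bar\alpha_s}{N}+\frac{14}{9}\Big(\frac{\bar\alpha_s}{N}\Big)^2+\dots\Big],
\end{equation}
for which an all-order analytic expression has recently been found~\cite{BFS}.

\section{High-energy resummation}

We rely on the following statement of $k_t$-factorization~\cite{CCH,CH,two}. Let $\hat\sigma(k_1,k_2)$ be the $N=0$ moment of the lowest-order cross-section for two off-shell gluons with transverse momenta $k_1,k_2$, in units $q_T=1$. Define the impact factor
\begin{equation}
h(M_1,M_2)=M_1M_2\int\frac{d^2k_1}{\pi}\frac{d^2k_2}{\pi}\,|k_1|^{2M_1-2}|k_2|^{2M_2-2}\,\hat\sigma(k_1,k_2).
\end{equation}
If $\hat\sigma$ has no collinear singularities of its own, the leading poles of the \MSbar{} coefficient function are
\begin{equation}\label{kt}
R(M_1)R(M_2)\,\tau^{M_1+M_2}\,h(M_1,M_2)\qquad\text{at }M_1=M_2=M.
\end{equation}

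Transverse vectors will be written as complex numbers, with a bar for complex conjugation. If the observed particle has momentum $\ell$, then $\hat\sigma=\int d\sigma\,2\delta(1-|\ell|^2)$. We rescale all momenta by $\Delta=k_1+k_2$ and integrate over $\Delta$ with the delta function. Since $d\sigma$ has dimension $-2$, this gives
\begin{equation}\label{avg}
h=2\Big\langle\int d\sigma\,|\ell|^n\Big\rangle,\qquad
\langle X\rangle=M_1M_2\int\frac{d^2k_1}{\pi}|k_1|^{2M_1-2}|1-k_1|^{2M_2-2}X\Big|_{\Delta=1},
\end{equation}
with
\begin{equation}
n=2-2M_1-2M_2 .
\end{equation}
In the same way a logarithm $L=\log(|\Delta|^2/\mu_f^2)=L_f-\log|\ell|^2$ becomes the operator
\begin{equation}\label{Lop}
L=L_f-2\,\partial_n .
\end{equation}
It acts on the whole term in which it appears, at fixed $M_1$ and $M_2$.

\subsection{The off-shell cross-section}

We label the quark, antiquark and photon by $1,2,3$. They carry transverse momenta $p_i$ and fractions $z_i$ of the plus momentum of the first gluon, and we set $v_i=p_i/z_i$. The labels $13$ and $23$ denote lines with summed momenta, so that $z_{13}=z_1+z_3$ and $v_{13}=(p_1+p_3)/z_{13}$. The light-cone energies and invariant masses are
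\begin{equation}
\begin{gathered}
E=\sum_iz_i|v_i|^2,\qquad E(a,b)=z_a|v_a|^2+z_b|v_b|^2,\\
s=E-|\Delta|^2,\qquad s_{i3}=z_iz_3|v_i-v_3|^2,
\end{gathered}
\end{equation}
where the sum runs over the final state.

The $N=0$ moment integrates freely over the minus momentum of the second gluon, which therefore acts as a shock wave at $x^+=0$. We use light-cone perturbation theory in the gauge $V^+=0$, as is customary for pair production~\cite{LC}. Its equivalence with the covariant graphs for $q\bar q\gamma$ is shown in ref.~\cite{Benic}.

For one quark helicity the Hamiltonian in a gauge field $V$ is
\begin{equation}
H=(\bar p-\bar V)\frac1{p^+}(p-V)+V^- .
\end{equation}
The vertex from line $b$ to line $a$ is thus $-u(a,b)$, with $u=\bar Vv_b+V\bar v_a-V^-$. There is also a contact term $\bar VV'/p^+$. An antiquark is treated as an incoming line with reversed momentum. The other helicity gives the complex conjugate amplitudes, with the photon helicity reversed.

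Three fields occur. The source of the first gluon has a static field, $V=1/\bar K$ and $V^-=0$, at transverse momentum $K$. A free boson of velocity $v$ has $V^-=\bar Vv+V\bar v$. This applies to the photon, with $(V,\bar V)=(\eta,\bar\eta)=(1,0)$ or $(0,1)$, and to the gluon released by the collision, with $V=\delta V\equiv1/\bar k_1-1/\bar\Delta$. Hence
\begin{equation}
\begin{aligned}
u_K(a,b)&=v_b/K+\bar v_a/\bar K,\\
u_\gamma(a,b)&=\bar\eta\,(v_b-v_3)+\eta\,(\bar v_a-\bar v_3),\\
u_g(a,b)&=\overline{\delta V}\,(v_b-\Delta)+\delta V\,(\bar v_a-\bar\Delta).
\end{aligned}
\end{equation}

Before the collision the source is dressed by $q\bar q$ and $q\bar q\gamma$ states. First- and second-order perturbation theory give their wave functions,
\begin{equation}\label{psi}
\begin{aligned}
\Psi_2(a,b)&=\frac{u_K(a,b)}{E(a,b)},\\
\Psi_3&=\frac1E\Big[u_\gamma(1,13)\Psi_2(13,2)-\Psi_2(1,23)u_\gamma(23,2)-\frac{\bar\eta}{z_{13}\bar K}+\frac{\eta}{z_{23}K}\Big],
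\end{aligned}
\end{equation}
where $K$ is the total transverse momentum of the state.

The shock wave rotates the colour of one line and gives it the momentum $k_2$. The dressing of the rotated source does not radiate and must be subtracted. If the two gluons have colours $c_1,c_2$, the amplitude is therefore $t^{c_2}t^{c_1}A-t^{c_1}t^{c_2}B$. The state just after the collision has components $\delta V$, $\delta\Psi_2$ and $\delta\Psi_3$, where
\begin{equation}
\delta\Psi=\Psi\big|_{p_1\to p_1-k_2}-\Psi\quad\text{in }A,\qquad
\delta\Psi=\Psi\big|_{p_2\to p_2-k_2}-\Psi\quad\text{in }B.
\end{equation}
The shifted terms have $K=k_1$ and the unshifted ones have $K=\Delta$.

This state then evolves to $x^+=\infty$. The gluon decays with energy denominator $s$, and the pair emits the photon with denominator $s_{i3}/z_{i3}$. Setting
\begin{equation}
\phi_1=\frac{z_{13}\,u_\gamma(1,13)}{s_{13}},\qquad\phi_2=\frac{z_{23}\,u_\gamma(23,2)}{s_{23}},
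\end{equation}
we find
\begin{align}
A_2&=\delta\Psi_2(1,2)+A_2^c,&A_2^c&=-u_g(1,2)/s,\label{A2}\\
A_3&=\delta\Psi_3-\phi_1\,\delta\Psi_2(13,2)+\phi_2\,\delta\Psi_2(1,23)+A_3^c,\label{A3}
\end{align}
where
\begin{equation}
A_3^c=\frac1s\Big[\phi_1u_g(13,2)-\phi_2u_g(1,23)+\frac{\bar\eta\,\delta V}{z_{13}}-\frac{\eta\,\overline{\delta V}}{z_{23}}\Big].
\end{equation}
The same equations give $B_2$ and $B_3$. There is no virtual contribution at this order, because the quark loop $g^*g^*\to\gamma$ vanishes by charge conjugation.

The colour sum, normalized to $|A|^2$ for $A=B$, is
\begin{equation}
Q(A,B)=\frac{|A|^2+|B|^2}{2}-\frac{|A-B|^2}{2N_c^2}.
\end{equation}
The cross-sections for the final states $g$, $q\bar q$ and $q\bar q\gamma$ are then $\sigma_0/|\Delta|^2$, $\sigma_0\lambda_sf_2\,d\Phi_2$ and $\sigma_0\lambda_s\lambda_\gamma f_3\,d\Phi_3$, with
\begin{equation}\label{dens}
\begin{aligned}
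f_2&=\frac{|k_1|^2}{|k_2|^2}\,Q(A_2,B_2),&d\Phi_2&=dz_1\frac{d^2p_1}{\pi},\\
f_3&=\frac{|k_1|^2}{|k_2|^2}\sum_\eta Q(A_3,B_3),&d\Phi_3&=\frac{dz_1dz_2}{z_3}\frac{d^2p_1}{\pi}\frac{d^2p_3}{\pi}.
\end{aligned}
\end{equation}
The constant $\sigma_0$ is fixed by the Born limit $d\hat\sigma_{gg\to gg}/dt\to2\pi\alpha_s^2N_c/(C_Ft^2)$. The other constants are fixed by the collinear limits given below, together with $|\delta V|^2=|k_2|^2/|k_1\Delta|^2$. For an observed gluon eq.~(\ref{avg}) gives the familiar
\begin{equation}
h^g=2\sigma_0\langle1\rangle=2\sigma_0M_1M_2\frac{\Gamma(M_1)\Gamma(M_2)\Gamma(1-M_1-M_2)}{\Gamma(1-M_1)\Gamma(1-M_2)\Gamma(M_1+M_2)}.
\end{equation}

The singular regions can be read off from eqs.~(\ref{psi})--(\ref{A3}). By the Cauchy-Schwarz inequality, $E$ and $E(a,b)$ are at least $|K|^2$. The regions to be examined are therefore the following.

\begin{itemize}
\item \emph{Large rapidity separations.} At fixed transverse momenta the amplitudes stay bounded when one or two of the $z_i$ vanish. When $z_3\to0$, $\phi_1$ and $\phi_2$ have a common limit $\phi$, and $\Psi_3\to\phi\,[\Psi_2(13,2)-\Psi_2(1,23)]$. Thus $A_3=\mathcal O(z_3)$, which overcomes the factor $1/z_3$ in the measure. The $N=0$ moment exists, and all poles in $N$ come from the ladders.

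\item \emph{Soft particles.} A soft quark gives at most $A_3\sim1/z_i$ against a measure of order $z_i^3$. A soft photon gives a logarithmic singularity, which the weight $|p_3|^n$ removes for $n>0$.

\item \emph{Small $\Delta$.} As $K\to0$ the static field becomes that of a free gluon, so the poles at $\Delta=0$ cancel between $A^c$ and the other terms. If the final momenta are also of order $\Delta$, the densities become independent of $k_1$ for $|k_1|\gg|\Delta|$. Eq.~(\ref{avg}) then converges for $M_1+M_2<1$.

\item \emph{Small $k_1$ or $k_2$.} The integrated cross-section grows only logarithmically (section~\ref{sec:in}), so eq.~(\ref{avg}) converges for $M_1,M_2>0$.

\item \emph{Final-state collinear limits.} The regions $s_{13}\to0$, $s_{23}\to0$ and $s\to0$ are divergent and must be subtracted.
\end{itemize}

\subsection{Subtraction of the final-state singularities in the \MSbar{} scheme}

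For $s\to0$ the amplitudes reduce to $A^c_2$ and $A^c_3$. We call the corresponding densities $f_2^c$ and $f_3^c$. After the azimuthal average, $f_2^c\,d\Phi_2=\Pi(z_1)\,dz_1\,ds/(s|\Delta|^2)$.

For $s_{i3}\to0$ we have $A_3\to\mp\phi_iA_2$, so that $f_3\to\mathcal K_if_2$. With $y_i=z_3/z_{i3}$ and $\kappa=p_3-y_i(p_i+p_3)$,
\begin{equation}
\mathcal K_i=\sum_\eta|\phi_i|^2=\frac{P(y_i)}{(1-y_i)s_{i3}},\qquad
d\Phi_3=d\Phi_2\,\frac{dy_i}{y_i}\frac{d^2\kappa}{\pi},
\end{equation}
and $|\kappa|^2=y_i(1-y_i)s_{i3}$. The phase space factorizes exactly, because minus momentum is not constrained.

We subtract these limits in nested fashion, as is done at NNLO~\cite{nested}. At $\Delta=1$ we define
\begin{align}
r_2&=|p_1|^nf_2-\theta(1-s)\,z_1^nf_2^c,\label{r2}\\
r_3&=|p_3|^nf_3-\theta(1-s)\,z_3^nf_3^c-\sum_{i=1,2}\theta\big(s^{(i)}-s_{i3}\big)\,y_i^n\,\mathcal K_i\,r_2^{(i)}.\label{r3}
\end{align}
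Here $r_2^{(i)}$ is $r_2$ for the two-body state in which $i$ and $3$ are merged into the observed line, and $s^{(i)}$ is the squared mass of that state. Charge conjugation makes $f_2$ symmetric in quark and antiquark.

As $s_{i3}\to0$, the two terms of $r_2^{(i)}$ cancel the singularities of the first two terms of $r_3$ separately. As $s\to0$, the first two terms of $r_3$ cancel each other, and so do the two terms of $r_2^{(i)}$. The cut $s_{i3}<s^{(i)}$ is scale invariant and does not disturb this. In either limit the remainder is suppressed by one power of the relative transverse momentum. Both $r_2$ and $r_3$ are thus integrable in four dimensions.

We now add the counterterms back in $d=4-2\ep$. At fixed $k_1$ and $k_2$, and in units of the $d$-dimensional gluon cross-section, the bare cross-sections without their couplings are
\begin{equation}
\hat\sigma^q=\int d\Phi_2\,r_2+J_{gq},\qquad
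\hat\sigma^\gamma=\int d\Phi_3\,r_3+2\int d\Phi_2\,J_{q\gamma}\,r_2+J_{g\gamma}.
\end{equation}
With $S_\ep=e^{\ep\gamma_E}/\Gamma(1-\ep)$, the one-loop splitting functions give
\begin{align}
J_{q\gamma}&=-\frac{e^{-\ep L}}{\ep}S_\ep\mom{\big(x(1-x)s\big)^{-\ep}\big(P(x)-\ep x\big)},\\
J_{gq}&=-\frac{e^{-\ep L}}{\ep}\Pi_\ep,\qquad
\Pi_\ep=S_\ep\mom{\big(x(1-x)\big)^{-\ep}\Big(1-\frac{2x(1-x)}{1-\ep}\Big)}.
\end{align}
We write $\Pi_\ep=\Pi_0+\ep\Pi_1+\ep^2\Pi_2+\dots$. The integral $J_{g\gamma}$ of $z_3^nf_3^c$ over $s<1$ is computed in the next section.

Mass factorization reads $\hat\sigma^q=\sigma^q+\Gamma_{gq}$ and $\hat\sigma^\gamma=\sigma^\gamma+2\sigma^q\Gamma_{q\gamma}+\Gamma_{g\gamma}$, where
\begin{equation}
\Gamma_{gq}=-\frac{\Pi_0}{\ep},\qquad\Gamma_{q\gamma}=-\frac{P_0}{\ep},\qquad
\Gamma_{g\gamma}=\frac{\Pi_0P_0}{\ep^2}-\frac{P_1}{2\ep},
\end{equation}
and $P_1$ is the two-loop gluon-to-photon kernel. Solving for $\sigma^q$ and $\sigma^\gamma$ replaces the three functions $J$ by
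\begin{align}
j_{gq}&=J_{gq}-\Gamma_{gq}\;\to\;L\,\Pi_0-\Pi_1,\label{jgq}\\
j_{q\gamma}&=J_{q\gamma}-\Gamma_{q\gamma}\;\to\;\mom{P(x)\big(L+\log(x(1-x)s)\big)+x},\label{jqg}\\
j_{g\gamma}&=J_{g\gamma}-2\,(J_{gq}-\Gamma_{gq})\,\Gamma_{q\gamma}-\Gamma_{g\gamma},\label{jdef}
\end{align}
where the arrows denote $\ep\to0$. We show next that $j_{g\gamma}$ is also finite. No pole then multiplies an off-shell amplitude, and the four-dimensional expressions (\ref{A2}) and (\ref{A3}) suffice.

\subsection{The triple-collinear counterterm}

The function $j_{g\gamma}$ is a two-loop fragmenting jet function. Such functions can be obtained by integrating triple-collinear splitting functions~\cite{RW}. In our case there is a short route which is exact in $\ep$.

The amplitude $A_3^c$ describes the decay of a transversely polarized vector of mass $\sqrt s$. In its rest frame let the photon have energy $x\sqrt s/2$ and direction $\hat n$, at an angle $\vartheta$ to the light-cone axis. Then $z_3=x\xi$ with $\xi=(1+\cos\vartheta)/2$.

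After integration over the quarks, the decay tensor is
\begin{equation}
c_T(x)\,(\delta^{ij}-\hat n^i\hat n^j)+c_L(x)\,\hat n^i\hat n^j,
\end{equation}
in units where the two-body tensor is $\delta^{ij}-\hat n^i\hat n^j$. Averaging over the $d-2$ transverse polarizations gives
\begin{equation}
c_T\Big(1-\frac{2\xi(1-\xi)}{1-\ep}\Big)+c_L\,\frac{2\xi(1-\xi)}{1-\ep},
\end{equation}
with the angular measure $(\xi(1-\xi))^{-\ep}d\xi$ of the two-body decay. The weight $z_3^n=x^n\xi^n$ factorizes.

Let $x_1,x_2$ be the energy fractions of the quarks. The trace of the tensor is the standard $e^+e^-\to q\bar q\gamma$ distribution~\cite{ESW}. In units of $\alpha e_q^2/2\pi$ and at $s=\mu_f^2$,
\begin{equation}
\begin{aligned}
c_T+\frac{c_L}{2-2\ep}&=\int d\nu\,\frac{x_1^2+x_2^2-\ep x^2}{(1-x_1)(1-x_2)},\qquad
c_L=\int d\nu\,\frac{8(1-x)}{x^2},\\
d\nu&=S_\ep\,[(1-x_1)(1-x_2)(1-x)]^{-\ep}dx_1 .
\end{aligned}
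\end{equation}
To obtain $c_L$, contract the current with the photon four-momentum. The result is $\bar u\,p_3\!\cdot\!\gamma\,v$ times the eikonal factor, and its square is $8s(1-x)$ times the squared charge for any $d$. Divide this by the squared photon energy $x^2s/4$ and by the two-body value $2s$, and multiply by the phase-space factor $s/16\pi^2$.

With $1-x_1=x\rho$, the integrals over $\rho$ are beta functions. Writing $S'_\ep=S_\ep\Gamma(1-\ep)^2/\Gamma(1-2\ep)$, we get
\begin{align}
T_\ep&\equiv\mom{c_T}=S'_\ep\mom{\big(x^2(1-x)\big)^{-\ep}\Big(-\frac{2P(x)}{\ep}-\frac{4\ep x}{1-2\ep}-\frac{4(1-x)}{x(1-\ep)(1-2\ep)}\Big)},\\
Y_\ep&\equiv S_\ep\mom{\frac{2\big(x(1-x)\big)^{1-\ep}}{1-\ep}}\mom{c_L},\qquad
\mom{c_L}=S'_\ep\mom{\big(x^2(1-x)\big)^{-\ep}\frac{8(1-x)}{x(1-2\ep)}}.
\end{align}
The last integral is $\int_0^1ds\,s^{-1-2\ep}$, so that
\begin{equation}
J_{g\gamma}=-\frac{e^{-2\ep L}}{2\ep}\big(\Pi_\ep T_\ep+Y_\ep\big).
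\end{equation}

We expand $T_\ep=-2P_0/\ep+T_0+\ep T_1$ and $Y_\ep=Y_0+\ep Y_1$. With $l=\log(x(1-x))$ and $m=\log(x^2(1-x))$, the coefficients are
\begin{equation}\label{coef}
\begin{aligned}
\Pi_1&=-\mom{\Pi\,l+2x(1-x)},\qquad
\Pi_2=\mom{\tfrac12\Pi\,(l^2-\zeta_2)+2x(1-x)(l-1)},\\
T_0&=\mom{2Pm-4\tfrac{1-x}{x}},\qquad
T_1=\mom{P\,(3\zeta_2-m^2)-4x+4(m-3)\tfrac{1-x}{x}},\\
Y_0&=16\mom{x(1-x)}\mom{\tfrac{1-x}{x}},\\
Y_1&=16\mom{x(1-x)(1-l)}\mom{\tfrac{1-x}{x}}+16\mom{x(1-x)}\mom{(2-m)\tfrac{1-x}{x}}.
\end{aligned}
\end{equation}
All of them are derivatives of beta functions. In eq.~(\ref{jdef}) the double pole and the terms $L/\ep$ cancel. The remaining simple pole cancels if and only if
\begin{equation}\label{P1}
P_1=T_0\Pi_0+2P_0\Pi_1+Y_0 .
\end{equation}

Eq.~(\ref{P1}) is a strong check of the calculation. With $b_j=1/(n+j)$ and the harmonic number $H_n$, we have $P_0=2b_0-2b_1+b_2$, $\Pi_0=b_1-2b_2+2b_3$, $Y_0=16(b_2-b_3)(b_0-b_1)$ and
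\begin{equation}
\begin{aligned}
T_0&=-2P_0H_n-8b_0^2+12b_1^2-6b_2^2-4b_0+2b_1+2b_2,\\
\Pi_1&=\Pi_0H_n+2b_1^2-4b_2^2+4b_3^2-b_1+2b_2-b_3 .
\end{aligned}
\end{equation}
The harmonic numbers cancel in eq.~(\ref{P1}), and partial fractions turn its right-hand side into
\begin{equation}
\tfrac{92}{9}b_0-4b_1+12b_2-\tfrac{164}{9}b_3-\tfrac{16}{3}b_0^2-10b_1^2-14b_2^2-\tfrac{16}{3}b_3^2+4b_1^3+4b_2^3 .
\end{equation}
This is the moment of the known timelike kernel~\cite{FP},
\begin{equation*}
\tfrac{92}{9x}-4+12x-\tfrac{164}{9}x^2+\big(\tfrac{16}{3x}+10+14x+\tfrac{16}{3}x^2\big)\log x+2(1+x)\log^2x ,
\end{equation*}
for every $n$. The finite part of eq.~(\ref{jdef}) is
\begin{equation}\label{jgg}
j_{g\gamma}=L^2P_0\Pi_0+L\,(T_0\Pi_0+Y_0)-\tfrac12\,(T_1\Pi_0+T_0\Pi_1+Y_1)-P_0\Pi_2 .
\end{equation}

\subsection{The initial-state quark singularity}\label{sec:in}

When $k_1$ and $p_2$ are both small, the shifted denominator $E(13,2)$ in $A_3$ is small, while $B_3$ is less singular. Denoting shifted quantities by a prime,
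\begin{equation}\label{ini}
A_3\to(\phi_1'-\phi_1)\,\Psi_2'(13,2),\qquad
\sum_\eta|\phi_1'-\phi_1|^2=\frac{y_1^3P(y_1)\,|k_2|^2}{|p_3|^2\,|p_3-y_1k_2|^2},
\end{equation}
and $Q\to(C_F/N_c)|A_3|^2$. The second expression is the integrand for $qg^*\to q\gamma$. Its $k_2$ integral is done with eq.~(\ref{chi}) and, after the subtraction of $\Gamma_{q\gamma}$, gives eq.~(\ref{diana}). The result of ref.~\cite{Diana} is thus recovered as a residue of our impact factor at $M_1=0$. The region of small $k_1$ and $p_1$ gives the antiquark channel.

Our gauge treats the two gluons differently, so the corresponding limit on the second leg tests the amplitude. For $z_2\to0$, with $p_2$ and $k_2$ of order $\sqrt{z_2}$, eq.~(\ref{A3}) gives $B_3\to-\Xi\;\delta(v_2/E)$, where
\begin{equation}
\Xi=\frac{\eta}{k_1z_1z_3(v_1-v_3)}+\frac{\bar\eta\,\bar v_1^2}{\bar k_1z_3E(1,3)(\bar v_1-\bar v_3)},\qquad
\sum_\eta|\Xi|^2=\frac{1+(1-y)^2}{|k_1|^2z_1z_3s_{13}}.
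\end{equation}
Here $y=z_3|v_3|^2/E(1,3)$ is the photon's share of the minus momentum. This is the $qg^*\to q\gamma$ integrand with the beams interchanged, as it must be.

The singular factor $\Psi'_2$ in eq.~(\ref{ini}) does not depend on the hard process. It is the off-shell splitting that also makes the kernel of $F_2$ singular. Catani and Hautmann~\cite{CH} showed that the impact factor $\hat h_2$ of that kernel, for one quark of unit charge, obeys
\begin{equation}\label{F2}
R\,\tau^M\,\hat h_2(M)=C_2^g+\gamma_{qg}/M ,
\end{equation}
where $C_2^g$ is the \MSbar{} gluon coefficient function.

For each leg, and for each quark and antiquark, let us subtract from our kernel the product of the $F_2$ kernel and the $qg^*$ kernel. The remainder has no collinear singularity, so eq.~(\ref{kt}) applies to it. Each subtracted product contributes $C_2^g\,\Ct^c_{qg}$ to the coefficient function. When the two parts are added, $C_2^g$ cancels by eq.~(\ref{F2}). What is left is eq.~(\ref{kt}) for the unsubtracted impact factor, minus $(\gamma_{qg}/M)\Ct^c_{qg}$ for each leg and each quark or antiquark.

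This can be checked at first order. In terms of the relative momentum $\kappa$ of the pair, and with $\varrho=z(1-z)$, the azimuthal average of $|k_1\Psi_2'|^2$ is $(\Pi(z)|\kappa|^2+4\varrho^2|k_1|^2)/(|\kappa|^2+\varrho|k_1|^2)^2$. Integrating over $z$ and over $|\kappa|<\Lambda$ gives $\frac23\log(\Lambda^2/|k_1|^2)+\frac{13}{9}$. The on-shell \MSbar{} value of the same integral is $\frac23\log(\Lambda^2/\mu_F^2)+\frac13$. The ladder turns $\log(\mu_F^2/|k_1|^2)$ into $1/M$, so the difference is $\frac23(1/M+\frac53)$, in agreement with eq.~(\ref{gqg}).

\section{Results}

\subsection{The resummed coefficient functions}

Collecting the results of the previous section, the series (\ref{towers}) are summed in the \MSbar{} scheme by
\begin{equation}\label{main}
\boxed{\;\Ct^c_{gg}(N)=R(M)^2\,\tau^{2M}\,h^c(M,M)-\frac{2\gamma_{qg}}{M}\sum_{a=q,\bar q}\Ct^c_{ag}(N),\qquad c=\gamma,q,\;}
\end{equation}
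with the impact factors
\begin{align}
h^q&=2\sigma_0\lambda_s\Big\langle\int d\Phi_2\,r_2+j_{gq}\Big\rangle,\label{hq}\\
h^\gamma&=2\sigma_0\lambda_s\lambda_\gamma\Big\langle\int d\Phi_3\,r_3+2\int d\Phi_2\,j_{q\gamma}\,r_2+j_{g\gamma}\Big\rangle.\label{hgam}
\end{align}
The densities $r_2$ and $r_3$ are given by eqs.~(\ref{dens}), (\ref{r2}) and (\ref{r3}). The functions $j$ are given by eqs.~(\ref{jgq}), (\ref{jqg}) and (\ref{jgg}), with $L$ the operator (\ref{Lop}). The last term of eq.~(\ref{main}) is given by eqs.~(\ref{diana}) and (\ref{qqg}); for $c=q$ only the observed flavour contributes to it.

The integrals over $\Phi_2$ and $\Phi_3$, including the average (\ref{avg}), are five- and eight-dimensional. They converge for $M_1,M_2>0$ and $M_1+M_2<1$. On the diagonal this is the whole range $N>4\bar\alpha_s\log2$ to the right of the BFKL singularity. The pole at $M=0$ cancels between the two terms of eq.~(\ref{main}), and the expansion about $M=0$ generates the coefficients $c_k^\gamma$ and $c_k^q$.

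\subsection{Expansion to fixed order}

When one ladder is removed, quark production can be integrated analytically. For $k_1\to0$, eq.~(\ref{A2}) becomes
\begin{equation}
\begin{gathered}
A_2=W(p_1-k_2)-W(p_1-zk_2),\qquad B_2=W(p_1)-W(p_1-zk_2),\\
W(\kappa)=\frac{1-z}{\bar k_1\kappa}-\frac{z}{k_1\bar\kappa},
\end{gathered}
\end{equation}
with $z=z_1$. We average over the direction of $k_1$ and set $p_1=1$, $k_2=k$. Partial fractions then give
\begin{equation}
f_2=\Pi(z)\Big[\frac{C_F/N_c}{|1-k|^2}+\frac{z^2}{|1-zk|^2}-\mathrm{Re}\,\frac{z}{(1-k)(1-z\bar k)}\Big].
\end{equation}

The first two terms contain the initial- and final-state singularities. By eq.~(\ref{chi}), each gives $\Pi\chi+2z(1-z)$ in the \MSbar{} scheme at $\mu_F=\mu_f=q_T$, times $C_F/N_c$ and $z^{2-2M}$ respectively. The angular average of $1/[(1-k)(1-z\bar k)]$ is $1/(1-z|k|^2)$ for $|k|<1$, zero for $1<|k|<1/z$, and $1/(z|k|^2-1)$ for $|k|>1/z$. The contribution with a single ladder is therefore
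\begin{multline}\label{one}
\Ct^q_{gg}\Big|_{M_1=0}=\frac{\pi\alpha_s^2}{C_F}\,MR\int_0^1dz\Big\{\Big(\frac{C_F}{N_c}+z^{2-2M}\Big)\big[\Pi(z)\chi(M)+2z(1-z)\big]\\
-\Pi(z)\sum_{j\ge0}\Big(\frac{z^{j+1}}{j+M}+\frac{z^{j+2-2M}}{j+1-M}\Big)\Big\}.
\end{multline}
It expands as $(\pi\alpha_s^2/C_F)(\omega_0+\omega_1M+\dots)$, with
\begin{equation}
\omega_0=\frac7{30}-\frac1{3N_c^2},\qquad
\omega_1=\frac{C_F}{3N_c}+\frac{119}{900}+\frac1{10}-\frac{41}{36}=\frac{C_F}{3N_c}-\frac{68}{75}.
\end{equation}
The three numbers in $\omega_1$ are the integrals of $-2\Pi z^2\log z$, $2z^3(1-z)$ and $2\Pi z\log(1-z)$.

For $N_c=3$ the first term is $53\pi\alpha_s^2/360$. This agrees with the $N=0$ moment of the Born cross-section for $gg\to q\bar q$,
\begin{equation}
2\pi\alpha_s^2\int_0^1dv\,\Pi(v)\Big[\frac16-\frac38v(1-v)\Big]=\frac{53\pi}{360}\alpha_s^2 .
\end{equation}
By the symmetry of the two legs, the simple pole in $N$ has coefficient $2\omega_1$. The NLO coefficient function for each quark flavour thus tends to
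\begin{equation}\label{nlo}
\mathcal C^{q,\,\rm NLO}_{gg}(x\to0)=2\alpha_s^3\Big(\frac13-\frac{68N_c}{75C_F}\Big)=-\frac{256}{75}\,\alpha_s^3 .
\end{equation}

For the direct component, let $h_0^q$ be $h^q$ at $L_f=0$. Differentiating eq.~(\ref{hgam}) and using eqs.~(\ref{jgq}), (\ref{P1}) and (\ref{hq}), we find
\begin{equation}\label{dL}
\frac{\partial h^\gamma}{\partial L_f}=\lambda_\gamma\Big\{2P_0h^q_0+\lambda_sh^g\big[P_1+2\Pi_0(L_f-2\partial_n)P_0\big]\Big\}.
\end{equation}
We insert this in eq.~(\ref{main}) at $\tau=1$ and expand to first order in $M$. At $n=2$ the moments are $P_0=\frac7{12}$, $P_0'\equiv\partial_nP_0=-\frac{49}{144}$, $\Pi_0=\frac7{30}$ and $P_1=-\frac{2039}{10800}$. In units of $\lambda_\gamma\pi\alpha_s^2/C_F$, the coefficient of $M$ in $\partial\Ct^\gamma_{gg}/\partial L_f$ is
\begin{equation}
4\Pi_0P_0L_f+2P_1+4\omega_1P_0-8P_0'\Big(\Pi_0+\omega_0+\frac{2C_F}{3N_c}\Big).
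\end{equation}
For $N_c=3$ the NNLO coefficient function therefore tends to
\begin{equation}\label{nnlo}
\mathcal C^{\gamma,\,\rm NNLO}_{gg}(x\to0)=\frac94\,\lambda_\gamma\alpha_s^3\Big[\frac{49}{180}L_f^2-\frac{8327}{48600}L_f+c\Big].
\end{equation}
The constant $c$ is determined by eq.~(\ref{main}), but we have not evaluated it. We have not compared eqs.~(\ref{nlo}) and (\ref{nnlo}) with the complete fixed-order calculations.

\subsection{The hadronic cross-section}

Consider a sea generated by the gluon. Then $F_g\propto\mu_F^{2M}$, and the evolution equation gives $F_q=F_{\bar q}=(\gamma_{qg}/M)F_g$. In eq.~(\ref{fact}) the quark-gluon channels cancel the last term of eq.~(\ref{main}) exactly, and we are left with
\begin{equation}\label{had}
\sigma(N)=F_gF_g\,R^2\tau^{2M}\Big\{h^\gamma+h^gD_g+\sum_{q,\bar q}\big[h_0^q+\lambda_sh^g\Pi_0(L_f-2\partial_n)\big]D_q\Big\}.
\end{equation}
The moments of the fragmentation functions are taken at $n=2-4M$. The shift from $n=2$ arises because the parent parton has momentum $q_T/z$ in the factor $\tau^{2M}$.

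With the pointlike counting $D_q=\mathcal O(\alpha)$ and $D_g=\mathcal O(\alpha\alpha_s)$, every term in braces is of order $\alpha\alpha_s^2$ at fixed $\alpha_s/N$. To this order
\begin{equation}
\sum_{q,\bar q}\frac{\partial D_q}{\partial\log\mu_f^2}=2\lambda_\gamma P_0,\qquad
\frac{\partial D_g}{\partial\log\mu_f^2}=\lambda_s\Pi_0\sum_{q,\bar q}D_q+\lambda_s\lambda_\gamma P_1 .
\end{equation}
On differentiating the braces with respect to $\log\mu_f^2$, the terms containing $D_q$ cancel among themselves, and the others cancel against eq.~(\ref{dL}). Thus eq.~(\ref{had}) is independent of $\mu_f$, and also of the scheme used to define the quark density. The quark-gluon channel alone depends on that scheme at the very order at which it contributes.

If $D_g$ is instead counted as being of the same order as $D_q$, the term $h^gD_g$ dominates. Its next-to-leading correction, which we have not computed, is then comparable to the other terms. For a valence quark, eqs.~(\ref{diana}) and (\ref{qqg}) remain the leading direct and quark fragmentation terms.

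\section{Summary}

We have extended the high-energy resummation of prompt photon production to the gluon-gluon channel. Eq.~(\ref{main}) sums the terms $\alpha\alpha_s^2(\alpha_s/N)^k$ of the direct coefficient function and the terms $\alpha_s^2(\alpha_s/N)^k$ of quark production, for any number of colours and in the \MSbar{} scheme. The calculation reproduces the quark-gluon result of ref.~\cite{Diana}, the first two coefficients of $\gamma_{qg}$, the two-loop gluon-to-photon splitting function and the Born moment of $gg\to q\bar q$.

For photons initiated by gluons and sea quarks, these series complete the first non-trivial order of the resummed cross-section, fragmentation included. A phenomenological study will require the numerical evaluation of the finite integrals in eqs.~(\ref{hq}) and (\ref{hgam}), and the inclusion of running coupling effects as in ref.~\cite{DRB}.

\end{document}
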